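\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sect}[1]{\bigskip\medskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
{\bf Curves of minimal genus on arbitrary abelian surfaces and threefolds}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} Lange and Sernesi described the curves of genus $g$ in a given class on an abelian variety of dimension $g$ by maximal isotropic subgroups of Jacobian type, and counted them on simple abelian surfaces and threefolds. We remove the hypothesis of simplicity and determine when there is no such curve. On surfaces this happens exactly for products of coprime degrees and for six polarized surfaces, of degrees $2,3,5,6,11,22$. On threefolds it happens for products of coprime degrees, for two explicit series, and in at most finitely many further cases. We deduce the geometric genera of the irreducible members of every ample linear system on every abelian surface.}

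\sect{1. Introduction.}

Let $A$ be a complex abelian variety of dimension $g\ge2$, and let $\beta\in H_2(A,\Z)$ be a positive rational multiple of $c_1(L)^{g-1}$ for some polarization $L$. An irreducible curve of class $\beta$ generates $A$, so its geometric genus is at least $g$. Denote by $N(\beta)$ the number of such curves of genus exactly $g$, up to translations and the inversion of $A$. We want to compute $N(\beta)$ and to decide when it vanishes.

Lange and Sernesi [LS, Theorem 2.1] related these curves to the maximal isotropic subgroups of a finite symplectic group. Each of the $\nu(\beta)$ subgroups defines a principally polarized abelian variety, and the curves correspond to the subgroups for which this is a Jacobian. If $g\le3$ and $A$ is simple, the condition always holds and $N(\beta)=\nu(\beta)$. This extends the genus 2 counts of G\"ottsche [G], Debarre [D] and Bryan and Leung [BrL]. Bryan, Oberdieck, Pandharipande and Yin [BOPY] found a closed formula for $\nu(\beta)$ on surfaces and placed these numbers in Gromov--Witten theory. On a special abelian variety their invariants include reducible curves, so they do not show that an irreducible one exists. Curves of all genera on general polarized abelian surfaces are studied in [KLM] and [KL]. For non-simple surfaces, Hayashida and Nishi [HN] and Kani [Ka2] treated the different question of whether the surface is itself a Jacobian.

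In this paper $A$ is an arbitrary abelian surface or threefold. A formula for $N(\beta)$ follows from [LS] by inclusion and exclusion (Theorem 2.1). It is an alternating sum with an unbounded number of terms, and our main results say when it is zero. For surfaces the answer is complete (Theorem 2.2). For threefolds it is complete up to finitely many pairs $(A,\beta)$ in all, each with $A$ isogenous to the cube of an elliptic curve with complex multiplication (Theorem 2.4). We have not determined this finite set, and we know no element of it.

We join the maximal isotropic subgroups by pencils, following the idea of Kneser's neighbour method [Kn]. On a surface, the reducible curves in a pencil give lattice points on a sphere. The quadratic form involved is a variant of Kani's refined Humbert invariant [Ka1]. The exceptional surfaces come from the four cases in which the sphere carries enough lattice points.

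\sect{2. Statements of the results.}

Curves are reduced and irreducible, and genus means geometric genus. Write $A=V/\Gamma$, so that $H_2(A,\Z)=\bigwedge^2\Gamma\subset\bigwedge^2_{\R}V$. We call an integral class $\beta$ {\it positive} if
$$\beta=\sum_{j=1}^g v_j\wedge iv_j$$
for an orthonormal basis $(v_j)$ of a positive definite hermitian form $H$ on $V$. These are the classes considered in the introduction, and $H$ is determined by $\beta$.

Let $\Gamma^\vee$ be the lattice dual to $\Gamma$ with respect to $\omega={\rm Im}\,H$. Integrality of $\beta$ means $\Gamma^\vee\subset\Gamma$, so $H$ polarizes $\widehat A=V/\Gamma^\vee$. The type $(d_1,\dots,d_g)$ of this polarization is the {\it type} of $\beta$, and $d=d_1\cdots d_g$ is its {\it degree}. If $g=2$ and $\beta=c_1(L)$, this is the type of $L$. Let $\nu(\beta)$ be the number of maximal isotropic subgroups of $\Gamma/\Gamma^\vee$. It depends only on the type. It is the divisor sum $\sigma(d)$ for $g=1$, and $\sum_{k|d_1}k^3\sigma(d/k^2)$ for $g=2$. See [BOPY] for this and for $g=3$.

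A class {\it of rank $r$} is a positive class on an abelian subvariety of dimension $r$. Its $\nu$ is computed on that subvariety.

{\bf Theorem 2.1.} {\it Let $\beta$ be a positive class on $A$. If $g=2$, then
$$N(\beta)=\nu(\beta)-\sum\nu(\beta_1)\nu(\beta_2),$$
and if $g=3$, then
$$N(\beta)=\nu(\beta)-\sum\nu(\beta_1)\nu(\beta_2)+2\sum\nu(\beta_1)\nu(\beta_2)\nu(\beta_3).$$
The sums run over the unordered decompositions of $\beta$ into two, respectively three, classes whose ranks are positive and add up to $g$.}

We call $(A,\beta)$ a {\it coprime product} if $A=A_1\times A_2$ with $A_i\ne0$ and $\beta=\beta_1+\beta_2$, where the $\beta_i$ are positive classes on $A_i$ of coprime degrees. Degree 1 is allowed. Put $E_\tau=\C/(\Z+\tau\Z)$.

{\bf Theorem 2.2.} {\it A positive class $\beta$ on an abelian surface $A$ contains no curve of genus $2$ if and only if $(A,\beta)$ is a coprime product or is isomorphic to one of six exceptional pairs. There is one exceptional pair for each degree $d$ in the following table. It has type $(1,d)$ and $A=E_\tau\times E_{\tau'}$.}
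$$\begin{array}{c|c|c}
d&\tau&\tau'\\ \hline
2&\sqrt{-1}&\sqrt{-1}\\
3&(-1+\sqrt{-3})/2&\sqrt{-3}\\
5&(-1+\sqrt{-15})/4&(1+\sqrt{-15})/2\\
6&(-1+\sqrt{-3})/2&(-1+\sqrt{-3})/2\\
11&(-1+\sqrt{-11})/2&\sqrt{-11}\\
22&(-1+\sqrt{-11})/2&(-1+\sqrt{-11})/2
\end{array}$$

The six classes are given explicitly in Section 6.

{\bf Corollary 2.3.} {\it Let $L$ be an ample line bundle on an abelian surface $A$, with $L^2=2d$. If $(A,L)$ is a polarized product with a factor of degree $1$, then $|L|$ contains no curve. For the other coprime products and the six exceptional pairs, the genera of the curves in $|L|$ are exactly $3,\dots,d+1$. In all remaining cases they are exactly $2,\dots,d+1$.}

{\bf Theorem 2.4.} {\it There is a finite set $\mathcal E$ of isomorphism classes of pairs such that a positive class $\beta$ on an abelian threefold $A$ contains no curve of genus $3$ if and only if one of the following holds.
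\begin{itemize}
\item[(i)] $(A,\beta)$ is a coprime product.
\item[(ii)] There is an isogeny $A\to B\times E$ which maps $\beta$ to $\beta_B+m[E]$. Here $p\in\{3,11\}$, $(B,\beta_B)$ is the exceptional pair of degree $2p$, $E$ is any elliptic curve, and $p\nmid m$.
\item[(iii)] $(A,\beta)\in\mathcal E$.
\end{itemize}
In case {\rm(iii)}, $A$ is isogenous to the cube of an elliptic curve with complex multiplication.}

In particular (i) and (ii) are the only cases once the degree exceeds an absolute constant. The proof also gives a uniform estimate. In prime degree $p$ one has $\nu(\beta)=p+1$, and every product is a coprime product.

{\bf Theorem 2.5.} {\it Suppose that $\beta$ has prime degree $p$ and $(A,\beta)$ is not a product. Then $N(\beta)=p+O(p^{3/4})$ if $g=2$, and $N(\beta)=p+O(p^{9/10})$ if $g=3$. The implied constants are absolute.}

\sect{3. The number of curves.}

We fix $V$, $H$ and the rational structure $\Gamma\otimes\Q$. Lines and planes in $V$ are complex subspaces. For a lattice $P$ in a rational complex subspace, let $\vol P$ be its covolume for the metric ${\rm Re}\,H$, and $P^\vee$ its dual in that subspace with respect to $\omega$. Then $\vol P^\vee=1/\vol P$. If $P$ is a lattice in $V$ and $W$ is a rational complex subspace, the orthogonal projection of $P^\vee$ to $W$ is $(P\cap W)^\vee$. Hence
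$$\vol(P^\vee\cap W^\perp)=\vol(P^\vee)\,\vol(P\cap W).\eqno(1)$$

Call $P$ {\it admissible} if $P^\vee\subset P$. Its {\it degree} is then $d(P)=1/\vol P$, and we put $K(P)=P/P^\vee$. The {\it members} of $P$ are the self-dual lattices $M\subset P$. They have index $d(P)$ and correspond to the maximal isotropic subgroups $M/P^\vee$ of $K(P)$. Any lattice containing a self-dual one is admissible. We write $P_{(\ell)}$ for the localization at a prime $\ell$, and sometimes define a lattice by its localizations.

The next lemma is [LS, Theorem 2.1] in this language, with the inversion taken into account (compare [BOPY, Section 7.4]).

{\bf Lemma 3.1.} {\it $N(\beta)$ is the number of members $M$ of $\Gamma$ such that $(V/M,H)$ is the Jacobian of a smooth curve. Such a member gives one translation class if the curve is hyperelliptic, and two otherwise.}

{\it Proof.} Let $C\subset A$ be a curve of genus $g$ generating $A$. The Jacobian of its normalization maps to $A$ by an isogeny, so it is $V/M$ for a sublattice $M\subset\Gamma$. The class of an Abel--Jacobi curve is the bivector dual to the canonical polarization. So $[C]=\beta$ if and only if this polarization is $H$.

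Conversely, if $(V/M,H)$ is a Jacobian, the image in $A$ of an Abel--Jacobi curve generates $A$. It therefore has genus $g$, and the map to it is birational by Hurwitz's formula. By Torelli's theorem the Abel--Jacobi curves form one orbit under translations and the inversion. Finally, $-C$ is a translate of $C$ exactly if an automorphism of the normalization induces $-1$ on the Jacobian, that is, in the hyperelliptic case. \eop

From now on $g\in\{2,3\}$. A {\it projector} is the orthogonal projection $e$ of $V$ onto a rational line. It multiplies areas in another line $e'V$ by $\tr(ee')\in[0,1]$. We say that $e$ {\it splits} a self-dual lattice $M$, or is a {\it projector of} $M$, if $eM\subset M$. In that case
$$V/M=eV/eM\ \times\ (1-e)V/(1-e)M.\eqno(2)$$

{\bf Lemma 3.2.} {\it Let $M$ be self-dual. A projector $e$ splits $M$ if and only if $M\cap eV$ contains a lattice of covolume $1$. Distinct projectors of $M$ are orthogonal. The variety $(V/M,H)$ is a Jacobian if and only if $M$ has no projector.}

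{\it Proof.} A sublattice of a self-dual lattice is an orthogonal summand exactly if it is self-dual in its span. If $e\ne e'$ split $M$, then $e'$ maps $eM$ into $e'M$, so $\tr(ee')$ is an integer in $[0,1)$. The last assertion is the theorem that in dimensions 2 and 3 the Jacobians are the indecomposable principally polarized abelian varieties [CAV, Corollary 11.8.2]. \eop

Thus for $g=2$ the projectors of $M$, if any, form a single pair $\{e,1-e\}$, which we call a {\it frame}. For $g=3$ there are $0$, $1$ or $3$ projectors.

{\bf Proof of Theorem 2.1.} The decompositions $\beta=\sum\beta_i$ in the theorem correspond to the orthogonal decompositions $V=\bigoplus V_i$ into rational complex subspaces with all $\Gamma\cap V_i$ admissible. The product $\prod\nu(\beta_i)$ counts the members with $M=\bigoplus(M\cap V_i)$. So a member without projector contributes 1 to the right hand side. Any other member contributes $1-1=0$, or $1-3+2=0$ if it has three projectors. \eop

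\sect{4. Pencils of maximal isotropic subgroups.}

We call an admissible lattice {\it bad} if each of its members has a projector. So $N(\beta)=0$ means that $\Gamma$ is bad. We say that $e$ {\it splits} an admissible lattice if it splits all its members, and then call the lattice {\it split}. Both properties pass to admissible sublattices.

{\bf Lemma 4.1.} {\it Let $e$ split a member $M$ of $\Gamma$. The following are equivalent:
\begin{itemize}
\item[(a)] $e$ splits $\Gamma$;
\item[(b)] $\Gamma=e\Gamma\oplus(1-e)\Gamma$, and the two summands have coprime degrees;
\item[(c)] each primary component of $\Gamma/M$ lies in one of the two factors in $(2)$.
\end{itemize}
In particular $\Gamma$ is split if and only if $(A,\beta)$ is a coprime product.}

{\it Proof.} Clearly (b) and (c) are equivalent. They imply (a), since every subgroup of a product of two groups of coprime orders is a product.

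Assume (a). Cyclic subgroups of $K(\Gamma)$ are isotropic, so $\Gamma$ is the sum of its members and $e\Gamma\subset\Gamma$. If a prime $\ell$ divides the degrees of both summands, choose admissible sublattices $\Gamma_1,\Gamma_2$ of degree $\ell$ in them. The graph of an anti-isometry $K(\Gamma_1)\to K(\Gamma_2)$ gives a member which $e$ does not split. \eop

A {\it pencil} is an admissible lattice $\Pi$ of prime degree $p$. It has $p+1$ members. The pencils in $\Gamma$ through a member $M$ are the lattices $M+\Z x$ with $x\in\Gamma/M$ of prime order. A pencil is {\it exceptional} if it is bad but not split.

{\bf Lemma 4.2.} {\it Let $\Pi$ be a non-split pencil of degree $p$, and $\Lambda=\Pi^\vee$. For each member $M_t$ which has a projector, choose one, $e_t$. Put $P_t=e_tM_t$ and $P_t^0=\Lambda\cap e_tV$.
\begin{itemize}
\item[(a)] $P_t=\Pi\cap e_tV$, $[P_t:P_t^0]=p$ and $M_t=\Lambda+P_t$.
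\item[(b)] For $s\ne t$, both $k_{st}=p\tr(e_se_t)$ and $a_{st}=p-k_{st}$ are positive integers.
\item[(c)] For distinct $s,t,u$, the number $\varphi=p^2\tr(e_se_ue_t)$ satisfies $\varphi P_s\subset P_s^0$. It is an imaginary quadratic integer of norm $pk_{st}k_{tu}k_{us}$, whose minimal polynomial is Eisenstein at $p$.
\item[(d)] If $g=3$, $s\ne t$ and $W=e_sV+e_tV$, then $n(W):=\vol(\Lambda\cap W^\perp)$ is an integer $\ge2$ dividing $a_{st}$. In particular, for $g=3$ no exceptional pencil has degree $2$.
\end{itemize}}

{\it Proof.} (a) By Lemma 4.1, $\Pi/M_t$ lies in neither factor. So $\Pi\cap e_tV=P_t$ and $[e_t\Pi:P_t]=p$. Dualizing gives (a), and also
$$e_t\Lambda=P_t,\qquad e_t\Pi=p^{-1}P_t^0.\eqno(3)$$

(b) We have $e_s\ne e_t$, because $e_t$ does not preserve $\Pi=M_s+M_t$. They are not orthogonal, because $P_s$ and $P_t$ generate the symplectic group $K(\Pi)$. By (3), $e_t$ maps $P_s^0$ into $P_t$, and the index of the image is $k_{st}$.

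(c) On $e_sV$ the map $p^2e_se_ue_t$ is multiplication by $\varphi$, and its effect on areas gives the norm. Three applications of (3) give $\varphi P_s\subset P_s^0$ and $\varphi P_s^0\subset pP_s$. So $\varphi$ is nilpotent on $P_s/pP_s$, and $p$ divides its norm exactly once.

(d) The lattice $P_s+P_t$ has covolume $1-\tr(e_se_t)=a_{st}/p$. By (1),
$$n(W)=a_{st}/[\Pi\cap W:P_s+P_t].$$
This is an integer since $\omega$ is integral on $\Lambda$. If it were 1, the projector onto $W^\perp$ would split $\Pi$. \eop

By (b) and (c), if there are at least three curves $e_tV/P_t$, they are isogenous and have complex multiplication by a field in which $p$ ramifies. Two planes in $V$ always share a line. Hence {\it all exceptional pencils in $\Gamma$ have the same field}.

{\bf Lemma 4.3.} {\it If $M+\Z x$ and $M+\Z y$ are exceptional pencils of degree $p$ in $\Gamma$, then $\omega(px,py)\in p\Z$.}

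{\it Proof.} Choose $\pi$ in the common field such that $|\pi|^2$ has $p$-adic valuation 1. We may take $x\in P_t$, for a member $M_t\ne M$ of the first pencil. By Lemma 4.2(c), $\Z_{(p)}[\varphi]$ is a discrete valuation ring, and both $\varphi$ and $p/\pi$ are uniformizers. So $(p/\pi)x\in(P_t^0)_{(p)}$, and $px\in\pi M_{(p)}$. The same holds for $py$. Now use $\omega(\pi v,\pi w)=|\pi|^2\omega(v,w)$. \eop

{\bf Lemma 4.4.} {\it If $\Gamma$ is bad and $K(\Gamma)\simeq(\Z/\ell^j)^2$, with $\ell$ prime and $j\ge2$, then $\Gamma$ is split.}

Note that $K(M+\Z x)\simeq(\Z/\ell^j)^2$ if $x\in V/M$ has order $\ell^j$, since this symplectic group has two generators.

{\it Proof.} The lattice $\Gamma_*=\Gamma^\vee+\ell\Gamma$ is admissible. There are $\ell+1$ lattices $\Gamma_i=\Gamma_*+\Z x_i$ strictly between $\Gamma_*$ and $\Gamma$, and $K(\Gamma_i)\simeq(\Z/\ell^{j-1})^2$. For $j\ge3$ they are all split, by induction. For $j=2$ they are pencils through $\Gamma_*$, and
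$$\omega(\ell x_i,\ell x_k)\not\equiv0\pmod\ell\qquad(i\ne k),\eqno(4)$$
because $x_i$ and $x_k$ generate $K(\Gamma)$. By Lemma 4.3 at most one of them is exceptional, and none is if $g=3$ and $\ell=2$. So in all cases we may assume that $\Gamma_1,\dots,\Gamma_g$ are split, say by $e_1,\dots,e_g$. These projectors split $\Gamma_*$.

If a projector preserves two of the $\Gamma_i$, it preserves $\Gamma$. It then splits $\Gamma$, since $K(\Gamma)$ has no nontrivial orthogonal decomposition. For $g=2$ this is the case, since $e_1$ and $e_2$ belong to one frame.

Otherwise $g=3$, the $e_i$ are orthogonal, and $\Gamma_*=\bigoplus e_i\Gamma_*$. As $e_i$ preserves $\Gamma_i$ and the other two do not, the $i$-th coordinate of $x_i\in V/\Gamma_*$ is zero. If $j\ge3$, some $e_i\Gamma_*$ is not self-dual. Then neither $e_i\Gamma_i$ nor $(1-e_i)\Gamma_i$ is self-dual, contrary to Lemma 4.1. If $j=2$, each of the three coordinate maps on $\Gamma/\Gamma_*$ has cyclic image, contrary to (4). \eop

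\sect{5. Lattice points on a sphere.}

Call a finite subset of $\R^3$ {\it integral} if all its squared distances are integers. Its differences then generate a lattice $R$ on which $|x|^2$ is integer valued. A {\it root} is a vector of length 1 in $R$.

We use Andrews' theorem [A]: a convex lattice polytope of dimension $n$, whose volume is $v$ times the covolume of the lattice, has $O(v^{(n-1)/(n+1)})$ vertices, with a constant depending only on $n$.

{\bf Lemma 5.1.} {\it An integral set on a sphere of diameter $\sqrt m\ge1$ has fewer than $4m$ points. It also has $O(m^{3/4})$ points.}

{\it Proof.} Let $\sin^2\alpha=1/m$. The open caps of angular radius $\alpha$ around the points are disjoint, and each covers the fraction $(1-\cos\alpha)/2>1/(4m)$ of the sphere. A set on a circle has $O(m^{1/2})$ points. In the remaining case $R$ has rank 3 and covolume at least $8^{-1/2}$, and Andrews' theorem applies. \eop

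{\bf Proposition 5.2.} {\it Let $p$ be a prime, and let $S=-S$ be an integral set of $2p+2$ points on the sphere $|x|^2=p/4$.

{\rm(a)} One has $p\in\{2,3,5,11\}$. For $p=2,3,5$, $S$ is the vertex set of the octahedron, the cube, and the regular hexagonal prism respectively, with all edges of length $1$. For $p=11$, $S$ is congruent to the set of all permutations of $\frac12(\pm3,\pm1,\pm1)$.

{\rm(b)} Suppose that $S_0\subset S$ contains one point of each antipodal pair, and that its squared distances are divisible by $n\ge2$. Then $n=2$, $p\in\{3,11\}$, and $S_0$ is one of the two classes of $S\subset(\frac12+\Z)^3$ defined by the coordinate sum modulo $2$. Each point of $S_0$ is a vertex of an equilateral triangle of side $\sqrt2$ in $S_0$.}

{\it Proof.} (a) For $p=2$ all non-antipodal points have distance 1, which gives the octahedron. Let $p$ be odd. For $x,y,y'\in S$ we have $2\langle x,y-y'\rangle=|x-y'|^2-|x-y|^2$. So $2\langle x,R\rangle\subset\Z$. Moreover $2x\in R$, and $S$ lies in one coset of $R$.

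A triangle on a great circle with squared sides $a,b,c$ satisfies
$$4abc=p\,(2ab+2bc+2ca-a^2-b^2-c^2).$$
If its vertices are in $S$, one side is therefore a diameter. Hence a great circle contains at most 4 points of $S$, and $R$ has rank 3. If $R$ had no root, the cap estimate of Lemma 5.1, applied to $S/\sqrt2$, would give $\#S<2p$. Three cases remain.

{\it Case 1: the only roots are $\pm r$.} Let $R'$ and $S'$ be the projections of $R$ and $S$ to $r^\perp$. Then $\#S'\ge p+1$. A nonzero vector of $R'$ lifts to a vector $z\in R$ with $|\langle z,r\rangle|\le1/2$ and $|z|^2\ge2$, so its squared length is at least $7/4$. Packing discs gives
$$\#S'\le\bigl(1+2\sqrt{p/7}\bigr)^2,$$
which is less than $p+1$ for $p\ge13$.

Let $p\le11$, and let $b_1,b_2$ be a reduced basis of $R'$. The points of $S'$ are of the form $(mb_1+nb_2)/2$, with $(m,n)$ in a fixed class modulo 2 and $m^2-|mn|+n^2\le4p/7$. The origin does not occur, since $p$ is not a square. Up to exchanging $m$ and $n$, the possibilities in the three classes are
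$$\{(\pm1,0),(\pm1,\pm2)\},\qquad\{(\pm1,\pm1)\},\qquad\{(\pm2,0),(0,\pm2),(\pm2,\pm2)\}.$$
The inequality leaves $p+1$ of these only for $p=3$ in the second class and for $p=7$ in the third. The former is impossible, as $|b_1+b_2|^2+|b_1-b_2|^2\ge7>2p$. In the latter, $S$ would lie on the great circle in $r^\perp$.

{\it Preparation for the other cases.} Suppose there are two independent roots. If possible, choose them at an angle of $60^\circ$ (the hexagonal case); otherwise they are orthogonal (the square case). Identify their span with $\C$. They generate $R_0=\Z[\rho]$, $\rho=e^{2\pi i/3}$, or $R_0=\Z[i]$. Neither has a proper integer valued overlattice, so $R=R_0+\Z(z_0,h)$ with $h>0$. We can arrange $|z_0|^2\in\{0,\frac13\}$, respectively $|z_0|^2\in\{0,\frac14,\frac12\}$.

The points of $S$ have the form $x=(z,nh/2)$, where the {\it level} $n$ is an integer of fixed parity. On one level, $z$ lies in a fixed coset of $R_0$ and satisfies
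$$2\langle z,R_0\rangle\subset\Z,\qquad 4|z|^2=\Delta:=p-n^2h^2.$$
In the hexagonal case $z,z_0\in R_0/\sqrt{-3}$. An even $n$ would give $3x\in R$, hence $x\in R$ and $4\mid p$. So $n$ is odd. Also $h^2=2/3$ would make $3p$ even, so $h\ge1$. In the square case, $h<1$ would make $(z_0,h)$ a root at $60^\circ$ to another root. So in both cases $h\ge1$, and $h=1$ implies $z_0=0$. In particular there are at most $\sqrt p+1$ levels.

Let $\tau_q(m)$ be the number of divisors of $m$ whose prime factors are all $\equiv1\bmod q$. By unique factorization in $R_0$, the number $f$ of points on a level with $\Delta>0$ is bounded as follows.
$$\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\mbox{hexagonal}}&\multicolumn{3}{c}{\mbox{square}}\\
z\bmod R_0&0&\ne0&0&(1+i)/2&1/2,\ i/2\\ \hline
f\le&6\tau_3(\Delta/4)&3\tau_3(3\Delta/4)&4\tau_4(\Delta/4)&4\tau_4(\Delta/2)&2\tau_4(\Delta)
\end{array}$$
Multiplicativity gives $\tau_3(m)\le2(m/7)^{1/3}$ and $\tau_4(m)\le2(m/5)^{1/3}$. Hence $f\le4p^{1/3}$, and $4p^{1/3}(\sqrt p+1)<2p$ for $p\ge131$. For $\Delta<130$ the table gives $f\le12$, and $12(\sqrt p+1)<2p+2$ for $p\ge47$. Therefore $p\le43$.

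{\it Case 2: hexagonal.} Now $f\le6$, except that $f\le12$ for $\Delta=28$. Also $f\le3$ for $\Delta<4$. The levels $\pm1,\pm3,\pm5$ give $\#S\le48$, so $p\le23$. Then only four levels remain, so $\#S\le24$ and $p\le11$. For $p=11,7,3$ we get $\#S\le18,12,6$ respectively, which is too small. For $p=5$ the levels $\pm1$ must have six points each. So $\Delta=4$, $h=1$, and $S$ is the prism.

{\it Case 3: square.} Now $f\le8$. Also $f\le4$ if $\Delta<10$ or $n=0$, and $f\le2$ if $\Delta<2$. For even levels we get successively $\#S\le52$ and $p\le23$, then $\#S\le28$ and $p\le13$, then $\#S\le12$ and $p\le5$. But $p=5,3$ give $\#S\le8,4$.

For odd levels we get successively $\#S\le48$ and $p\le23$, then $\#S\le32$ and $p\le13$, then $\#S\le24$ and $p\le11$. If $p=11$, the levels $\pm1$ need eight points each, so $\Delta=10$ there. If $p\le7$, then $\#S\le8$, so $p=3$ and $\Delta=2$. In both cases $h=1$, $R=\Z^3$ and $S\subset(\frac12+\Z)^3$, as asserted.

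(b) Of two points of $S$ at distance 1, one lies in $S_0$ and the other in $-S_0$. This excludes the octahedron. It also shows that $n$ divides the squared distance of two points which are at distance 1 from a third. In the prism this squared distance takes the values 2 and 3. For $p=3$ and $p=11$ it is 2. So $n=2$, and $S_0$ is a class as described. It is a regular tetrahedron or a truncated tetrahedron, with edges $\sqrt2$. \eop

The orthogonal projections onto the lines of a plane $W$ form a sphere in the affine 3-space of hermitian operators of trace 1 on $W$. With the metric $|x|^2=\frac m2\tr(x^2)$ we have
$$|e-e'|^2=m\,(1-\tr(ee')).\eqno(5)$$
The diameter is $\sqrt m$, and the antipode of $e$ is $1_W-e$.

{\bf Corollary 5.3.} {\it Suppose that the projectors $e_t$ of an exceptional pencil of degree $p$ are chosen with images in one plane $W$. Then $p=2,3,5$ or $11$, and the field of the pencil is $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-15})$ or $\Q(\sqrt{-11})$ respectively.}

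{\it Proof.} Take $m=p$. By Lemma 4.2(b), the $e_t$ and the $1_W-e_t$ form a set $S$ as in Proposition 5.2, with $|e_s-e_t|^2=a_{st}$. The field $\Q(\varphi)$ does not change if a projector is replaced by its antipode. The Gram determinant of three vectors in $W$ vanishes, which gives $\varphi+\bar\varphi=p(k_{st}+k_{tu}+k_{us}-p)$. For $p=2$ the discriminant of $\varphi$ is therefore $-4$. For odd $p$ there is a triple with squared distances $1,1,2$, and its discriminant is $-4p(p-2)$. \eop

\sect{6. Abelian surfaces.}

In this section $g=2$. By Lemma 4.1, Theorem 2.2 amounts to classifying the bad lattices which are not split.

{\bf Proposition 6.1.} {\it Let $\Gamma$ be bad and not split. Then $\Gamma$ contains an exceptional pencil, of degree $p\in\{2,3,5,11\}$. Either $d=p$, or $d=2p$ with $p\in\{3,11\}$. In the second case the $e_t$ can be chosen so that $(P_t)_{(2)}\subset(\Gamma^\vee)_{(2)}$, and then they form a set $S_0$ as in Proposition {\rm5.2(b)}.}

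{\it Proof.} Let $M\ne M'$ be members, and choose $x\in M'$ of prime order modulo $M$. The member $\{y\in M:\omega(x,y)\in\Z\}+\Z x$ lies in a pencil with $M$, and has larger intersection with $M'$ than $M$ has. So any two members are joined by a chain of pencils. If all pencils were split, all members would have the same frame. Hence there is an exceptional pencil $\Pi$. By Corollary 5.3 its degree $p$ is one of the four primes, and all exceptional pencils in $\Gamma$ have this degree.

Suppose $p^2\mid d$. Choose $\Gamma'\subset\Gamma$ containing $\Pi$ with index $p$. By Lemma 4.4, $K(\Gamma')\simeq(\Z/p)^4$. Thus $\sqrt p\,\Gamma'$ is self-dual, and $\Gamma'$ has $(p+1)(p^2+1)$ members. At most one frame preserves $\Gamma'$, and such a frame splits $(p+1)^2$ members.

Any other frame splits at most one member. Indeed, a frame splitting two members preserves their sum. If the sum is a pencil, one of its summands has covolume $1/p$, and the frame splits $\sqrt p\,\Gamma'$ by Lemma 3.2. So at least $p^3-p+1$ frames occur.

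If $e,e'$ split members $M,M'$ of $\Gamma'$, then $pM\subset M'$, so $p^2\tr(ee')\in\Z$. By (5) with $m=p^2$ and Lemma 5.1, $2(p^3-p+1)<4p^2$. This forces $p=2$. We then have a symmetric integral set of at least 14 points on the unit sphere. Its inner products lie in $\frac12\Z$, so it is part of a simply laced root system of rank at most 3. Such a system has at most 12 roots. Hence $p^2\nmid d$.

Let $\ell\ne p$ be a prime and $\ell^j>1$ the exact power of $\ell$ dividing $d$. The lattice which agrees with $\Gamma$ at $\ell$ and with $M_t$ elsewhere contains no exceptional pencil. So it is split by the frame of $M_t$. Choose $e_t$ in this frame with $e_t\Gamma_{(\ell)}$ self-dual. Then
$$(P_t)_{(\ell)}=e_t\Gamma_{(\ell)}\subset(\Gamma^\vee)_{(\ell)},\qquad(1-e_t)(\Gamma^\vee)_{(\ell)}\subset\ell^j\Gamma_{(\ell)}.$$
So $e_s(1-e_t)e_s=(a_{st}/p)e_s$ maps $(P_s)_{(\ell)}$ into $\ell^j(P_s)_{(\ell)}$. Thus $\ell^j$ divides all $a_{st}$, and Proposition 5.2(b) applies. \eop

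{\bf Proof of Theorem 2.2.} It remains to prove existence and uniqueness in each of the six degrees. For $d=p$ put $\Sigma=S$ and $\kappa=2$. For $d=2p$ put $\Sigma=S_0/\sqrt2$ and $\kappa=4$. Give $\R\beta\oplus\R^3$ the quadratic form $(t\beta+x)^2=2dt^2-2|x|^2$. Let $\Theta$ be the lattice generated by $\beta$ and the isotropic vectors
$$\varepsilon_x=\beta/\kappa+x,\qquad x\in\Sigma.$$
Let $R$ be the lattice of differences of $\Sigma$. It is generated by its roots. The lattice $\Theta$ is even and contains $\Z\beta\oplus R$ with index $\kappa$. Writing $[a,b,c]$ for the binary lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\right)$, we have the following table.
$$\begin{array}{c|cccccc}
d&2&3&5&6&11&22\\ \hline
R&A_3&3A_1&A_2+A_1&A_3&3A_1&A_3\\
|\det\Theta|&4&12&15&3&44&11\\
T&[2,0,2]&[4,2,4]&[4,1,4]&[2,1,2]&[4,2,12]&[2,1,6]
\end{array}$$

For $d=2$ the discriminant form of $\Theta$ is $\langle-\frac12\rangle\oplus\langle-\frac12\rangle$. In the other cases its $p$-part is generated by $\beta/p$, of square $\kappa/p$. For $d=5$ there is also a 3-part $\langle-\frac23\rangle$. For $d=3,11$ there is also a 2-part $(\Z/2)^2$, whose nonzero elements are the half sums of two coordinate vectors, of square $-1$. Inspection of the reduced binary forms of these six determinants shows that $T$ is the only oriented, even, positive definite binary lattice with the opposite discriminant form. Each discriminant form is anisotropic, so $\Theta$ has no proper even overlattice.

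We use two theorems of Shioda [Sh]. Every vector $w$ with $w^2=0$ and $w\cdot\bar w>0$, in the complexification of the even unimodular lattice of signature $(3,3)$, is the period of a two-dimensional complex torus. A Hodge isometry between the second cohomology lattices of two such tori, which respects their natural orientations, is up to sign induced by an isomorphism.

{\it Existence.} Gluing $\Theta$ to $T$ gives the unimodular lattice. So there is an abelian surface $A$ with $\NS(A)=\Theta$, transcendental lattice $T$, and $\beta$ ample. By [SM], a surface with $T=[2a,b,2c]$ is $E_\tau\times E_{\tau'}$, where $\tau=(-b+\sqrt D)/(2a)$, $\tau'=(b+\sqrt D)/2$ and $D=b^2-4ac$. This gives the table in the theorem.

An isotropic class of positive degree is a multiple of an elliptic curve. For $d=p$ we thus have $p+1$ decompositions $\beta=\varepsilon_x+(\beta-\varepsilon_x)$, and $\nu(\beta)=p+1$. For $d=2p$ we have $p+1$ decompositions $\beta=2\varepsilon_x+(\beta-2\varepsilon_x)$, each contributing at least $\sigma(2)=3$ in Theorem 2.1, and $\nu(\beta)=3(p+1)$. So $N(\beta)=0$. The pair is not a coprime product, since several frames occur.

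{\it Uniqueness.} Let $\Gamma$ be as in Proposition 6.1. For a projector $e$ put $\beta_e=v\wedge iv$, where $v$ is a unit vector in $eV$. Then $\beta_e\cdot\beta_{e'}=d(1-\tr(ee'))$. If $d=p$, the classes $\beta_{e_t}$ and $\beta_{1-e_t}$ lie in $\NS(A)$. If $d=2p$, the classes $\frac12\beta_{1-e_t}$ lie in $\NS(A)$. By (5), in either case these classes and $\beta$ generate a copy of $\Theta$. So $\NS(A)=\Theta$, and the transcendental lattice is $T$.

For two such pairs we get an isometry of the N\'eron--Severi lattices respecting $\beta$, and a Hodge isometry of the transcendental lattices. We claim that they can be made to agree on the discriminant groups. Indeed, the orthogonal group of the discriminant form is generated by the image of $-1_T$, together with the quarter turn of $T$ for $d=2$, the permutations of coordinates for $d=3,11$, and $-1_{A_2}$ for $d=5$. All of these fix $\beta$ and respect the Hodge structure. So we obtain a Hodge isometry of $H^2$ respecting $\beta$. After composing, if necessary, with the reflection in a root of $R$, it respects the orientations. It is then induced by an isomorphism, the sign being fixed by the ampleness of $\beta$. \eop

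For $d=6$ the class $\beta$ is the sum of four elliptic curves with pairwise intersection number 1. This is the configuration used by Hirzebruch in [Hi].

\sect{7. Abelian threefolds.}

In this section $g=3$, except where surfaces are mentioned.

{\bf Proposition 7.1.} {\it A bad lattice which contains no exceptional pencil is split.}

{\it Proof.} Suppose that $\Gamma$ is a counterexample, and let $M$ be any member. For each $x\in\Gamma/M$ of prime power order, $M+\Z x$ is split, by hypothesis or by Lemma 4.4. So $x$ lies in one of the factors (2) for some projector of $M$. On the other hand, a group is not the union of two proper subgroups. So by Lemma 4.1, for each projector of $M$ some such $x$ lies in neither factor.

It follows that $M$ has three projectors $e_1,e_2,e_3$, and that each element of prime power order in $\Gamma/M\subset\prod e_iV/e_iM$ has a zero coordinate. After renumbering, there are two such elements
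$$x=(0,x_2,x_3),\qquad y=(y_1,0,y_3),\qquad x_2,x_3,y_1,y_3\ne0.$$
Since every member has three projectors, the lattice $(1-e_1)(M+\Z x)$ is bad. It is not split, so $x$ has prime order $p$ by Lemma 4.4. Likewise $y$ has prime order $q$. If $p=q$, then $x+y$ has a zero coordinate. So $y_3=-x_3$, and $\omega(px,py)\in p\Z$.

In all cases $\Gamma'=M+\Z x+\Z y$ therefore has $K(\Gamma')\simeq(\Z/p)^2\times(\Z/q)^2$. Choose a member $M^*$ of $\Gamma'$ with $M+M^*=\Gamma'$, and represent $x$ by an element of $M^*$. The member
$$M'=\{v\in M:\omega(x,v)\in\Z\}+\Z x$$
lies in a pencil with $M^*$. Let $f$ split this pencil.

The projector $e_1$ splits $M'$. It does not split $M^*$, because $(y_1,0,0)\notin\langle x,y\rangle$. Hence $f$ is orthogonal to $e_1$. Also $f\ne e_2,e_3$, since these do not preserve $M+M'=M+\Z x$. So $fV$ is spanned by a vector $(0,*,*)$ with two nonzero entries. Using $y$, we find in the same way a projector of $M^*$ whose line is spanned by a vector $(*,0,*)$ with two nonzero entries. These two lines are neither equal nor orthogonal, contrary to Lemma 3.2. \eop

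{\bf Proposition 7.2.} {\it Suppose there is a projector $e_0$ such that every member of $\Gamma$ has a projector commuting with $e_0$. Then $(A,\beta)$ satisfies {\rm(i)} or {\rm(ii)} of Theorem {\rm2.4}.}

{\it Proof.} Put $W=\ker e_0$. We first observe:

$(*)$ {\it Every split sublattice of $\Gamma$ is split by a projector commuting with $e_0$.}

Indeed, suppose that the sublattice is split by $f$, which does not commute with $e_0$. A projector of one of its members which commutes with $e_0$ is orthogonal to $f$, hence different from $e_0$, hence orthogonal to $e_0$. There is only one such projector.

Assume that $\Gamma$ is not split. By Proposition 7.1 it contains an exceptional pencil $\Pi$, of degree $p$. Choose its projectors $e_t$ commuting with $e_0$. They are distinct and pairwise non-orthogonal, so their images lie in $W$. By Lemma 4.2(d) and Proposition 5.2(b), we have $p\in\{3,11\}$ and $n(W)=2$, and the $e_t$ form a set $S_0$. The same applies to every exceptional pencil in $\Gamma$, with the same $p$ by Corollary 5.3.

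As the $P_t$ generate $K(\Pi)$, we have $\Pi\cap W^\perp=\Pi^\vee\cap W^\perp$. Call this lattice $C$; it has covolume 2. So $e_0$ does not split $M_t$, and $e_t$ is the only projector of $M_t$ commuting with $e_0$. By (1), $Y=\Pi^\vee\cap W$ has covolume $2p$. Comparing covolumes gives
$$Y=P_s^0\oplus P_t^0\qquad\mbox{whenever }a_{st}=2.\eqno(6)$$
Each member of $Y^\vee$ contains one of the $P_t$, and each $P_t$ occurs. So $Y^\vee$ is bad and not split, and $B=W/Y^\vee$ is the exceptional surface of degree $2p$.

{\it Step 1: $p^2\nmid d$.} Otherwise choose $\Gamma'\subset\Gamma$ containing $\Pi$ with index $p$, and fix $M=M_t$. By Lemma 4.4, $\Gamma'/M\simeq(\Z/p)^2$. So $\Gamma'$ contains $p+1\ge4$ pencils through $M$. By $(*)$, those which are split are split by $e_t$. There are at most two of them, because $\Gamma'/M$ lies in neither factor of (2). Hence two of the pencils are exceptional, and $\Gamma'=M+(\Gamma'\cap W)$. As $p$ is odd,
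$$\Gamma'_{(p)}=(\Gamma'\cap W)_{(p)}\oplus C_{(p)}.$$
So the projection $\pr_W\Gamma'$ contains $\pr_W\Pi=Y^\vee$ with index $p$.

Let $M'$ be a member of $\pr_W\Gamma'$. Let $M''$ be the member of $\Gamma'$ which agrees with $M'\oplus C$ at $p$ and with $M$ elsewhere. It has a projector $e$ commuting with $e_0$. Since $e_0$ does not preserve $M_{(2)}$, we have $eV\subset W$. Then $eM''\subset M'$: this is clear at $p$, and at $\ell\ne p$ we have $(M\cap W)_{(\ell)}=Y_{(\ell)}\subset M'_{(\ell)}$. So $e$ splits $M'$. Thus $\pr_W\Gamma'$ is bad, not split, and of degree $2p^2$, contrary to Proposition 6.1.

{\it Step 2: $Y\subset\Gamma^\vee$.} At $p$ this holds by Step 1. Let $\ell\ne p$. The lattice which agrees with $\Gamma$ at $\ell$ and with $M_t$ elsewhere contains no exceptional pencil. By Proposition 7.1 and $(*)$ it is split by $e_t$. So each $e_t$ acts as 0 or 1 on $\Gamma_{(\ell)}/\Pi_{(\ell)}$.

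Suppose that this group is nonzero and that $e_s$ acts as 1. Then there is a primitive $v\in(P_s)_{(\ell)}$ with $v/\ell\in\Gamma_{(\ell)}$. Choose $t,u$ with $a_{st}=a_{su}=a_{tu}=2$. By (6), $v$ is not congruent modulo $\ell\,\Pi_{(\ell)}$ to an element of $(P_t)_{(\ell)}$ or $(P_u)_{(\ell)}$. Hence $e_t$ and $e_u$ act as 0. By (6) for $t$ and $u$, this gives $\omega(v,Y)\subset\ell\,\Z_{(\ell)}$. That is impossible, since $v$ is primitive in the self-dual lattice $(P_s)_{(\ell)}\subset Y_{(\ell)}$. So all $e_t$ act as 0. This means $(P_t)_{(\ell)}\subset(\Gamma^\vee)_{(\ell)}$, and the claim follows from (6).

By Step 2, $\Gamma\subset Y^\vee\oplus e_0\Gamma$. By Step 1, the degree $m=\vol(\Gamma^\vee\cap W^\perp)$ of $e_0\Gamma$ is prime to $p$. This is (ii). \eop

Next we bound the degrees of exceptional pencils.

{\bf Proof of Theorem 2.5.} Here $\Gamma$ is a non-split pencil, and we must bound the number of projectors $e_t$ in Lemma 4.2. If their images lie in a plane, in particular if $g=2$, this number is $O(p^{3/4})$ by (5) and Lemma 5.1.

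Otherwise $g=3$, and $A$ is isogenous to the cube of an elliptic curve with complex multiplication by a field $F$ in which $p$ ramifies. Fix $s$. Each other line $e_tV$ spans with $e_sV$ a plane $W$, and $n(W)<p$. By Lemma 4.2(d), and Lemma 5.1 with $m=p/n(W)$, the plane $W$ contains $O((p/n(W))^{3/4})$ of our lines.

The lattice $\Gamma^\vee\cap(1-e_s)V$ defines a polarized abelian surface $Z$, of degree $p$ by (1). The line $W^\perp$ defines an elliptic curve of degree $n(W)$ on $Z$. Let $c(X)$ be the number of elliptic curves of degree at most $X$ on $Z$. We claim that
$$c(X)=O\bigl(1+Xp^{-1/2}+X^{12/5}p^{-3/2}\bigr).\eqno(7)$$

The lattice $\NS(Z)$ has rank 4. Its determinant is divisible by the discriminant of $F$ [SM], hence by $p$. The classes of our curves lie on distinct boundary rays of the positive cone, in the part of degree at most $X$. This part has volume $O(X^4p^{-2})$ for the measure defined by the intersection form.

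If the classes span $\NS(Z)\otimes\R$, they form together with 0 the vertices of a four-dimensional lattice polytope. Andrews' theorem then gives $c(X)=O((X^4p^{-5/2})^{3/5})$. If they do not span, their projectors lie on a circle. Two distinct curves of degrees $n,n'$ have intersection number $nn'(1-\tr(ee'))/p\ge1$. So in the metric (5) with $m=1$, the projectors have distance at least $\sqrt p/X$. This proves (7).

Summing over the powers of two $X\le2p$, we find that the number of $e_t$ is
$$O\Bigl(1+\sum_X(p/X)^{3/4}c(X)\Bigr)=O(p^{9/10}).$$
\eop

{\bf Proof of Theorem 2.4.} Case (i) gives $N(\beta)=0$ by Lemma 4.1. In case (ii) we have $\Gamma\subset\Gamma_B\oplus\Gamma_E$, where $\Gamma_E$ has degree prime to $p$. Take the lattices $P_t\subset\Gamma_B$ of Proposition 6.1. A member of $\Gamma_B\oplus\Gamma_E$ contains all of them locally at every $\ell\ne p$, and one of them locally at $p$. So it has a projector, and $N(\beta)=0$.

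Now let $\Gamma$ be bad, and assume that neither (i) nor (ii) holds. We show that there are finitely many possibilities. Let $\mathcal P$ be the set of degrees of the exceptional pencils in $\Gamma$. It is nonempty by Proposition 7.1. Its elements are odd by Lemma 4.2(d), and absolutely bounded by Theorem 2.5.

{\it Step 1: for $p\in\mathcal P$, the $p$-part of $d$ is at most $p^6$.} Let $M+\Z x_0$ be exceptional of degree $p$. It suffices to show that $\Gamma/M$ has no element $x$ of order $p^2$. If it had, the three lattices $M+\Z(x+cx_0)$, $c=0,1,2$, would be split by Lemma 4.4.

If $M$ has one projector, two of the elements $x+cx_0$ lie in the same factor of (2). Then so does $x_0$, a contradiction. If $M$ has three projectors, each $x+cx_0$ has a zero coordinate, while $x_0$ has none. These zeros are therefore in three different positions. Hence $px=0$, again a contradiction.

{\it Step 2: the primes in $\mathcal P$.} Fix a member $M_0$ of an exceptional pencil, and a projector $e$ of $M_0$. Let $\Gamma_0$ agree with $\Gamma$ at the primes of $\mathcal P$ and with $M_0$ elsewhere. Its degree $d_0$ is bounded, by Step 1.

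For each member $M$ of $\Gamma_0$, consider the lattice which agrees with $M$ at the primes of $\mathcal P$ and with $\Gamma$ elsewhere. By Proposition 7.1 it is split, say by $f_M$. Every member of $\Gamma$ is split by one of the $f_M$. By Proposition 7.2, no projector commutes with all of them. Hence their lines span $V$, and cannot be divided into two nonempty mutually orthogonal sets. In particular the $f_M$ have no common eigenvector.

If $f,f'$ split members $M,M'$ of $\Gamma_0$, then $d_0M\subset M'$. So $d_0f'$ induces a homomorphism
$$fV/fM\longrightarrow f'V/f'M'\eqno(8)$$
of degree at most $d_0^2$. It is nonzero unless $f$ and $f'$ are orthogonal. The curve $eV/eM_0$ has a non-real endomorphism of bounded degree by Lemma 4.2(c), so it belongs to a finite set. Each curve $f_MV/f_MM$ is joined to it by a bounded number of isogenies (8), so these curves also belong to a finite set. It follows too that $A$ is isogenous to the cube of $eV/eM_0$.

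Choose three of the lattices $f_MM$ spanning $V$. The form $H$ on their sum is determined by the maps (8), for which there are finitely many choices. The sum has covolume at most 1, hence index at most $d_0$ in $\Gamma_0$. So there are finitely many possibilities for $(V,H,\Gamma_0)$ up to isomorphism. For each of them there are finitely many choices of $M_0$ and of the family $(f_M)$.

{\it Step 3: the other primes.} Fix these data. For $\ell\notin\mathcal P$, each $f_M$ acts on $\Gamma_{(\ell)}/(M_0)_{(\ell)}$ as a scalar $\epsilon_M\in\{0,1\}$. For each of the finitely many families $(\epsilon_M)$, the rational linear map $v\mapsto((f_M-\epsilon_M)v)_M$ is injective. Choose a rational left inverse for each family, and let $D$ be a common denominator of these inverses with respect to $M_0$. Then $D\Gamma_{(\ell)}\subset(M_0)_{(\ell)}$ for all $\ell\notin\mathcal P$. So $\Gamma_0\subset\Gamma\subset D^{-1}\Gamma_0$, which leaves finitely many lattices $\Gamma$. \eop

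Case (ii) contains pairs which are not products at all. Take $m=2$, and glue $\Gamma_B$ to $\Gamma_E$ along an anti-isometry of the 2-parts of $K(\Gamma_B)$ and $K(\Gamma_E)$. This gives a pencil of degree $p$, which is not split by $(*)$. As $E$ varies, we obtain one-parameter families of types $(1,1,3)$ and $(1,1,11)$ with $N(\beta)=0$.

\sect{8. Curves of higher genus in a linear system.}

{\bf Proof of Corollary 2.3.} Put $\beta=c_1(L)$. Every curve of class $\beta$ has a translate in $|L|$, and its genus lies between 2 and $d+1$. If there is a factor of degree 1, such a curve would map birationally onto an elliptic curve. So there is none.

Suppose that $N(\beta)=0$ and that there is no factor of degree 1. By Theorem 2.2, $\beta$ is primitive and $d>1$. Choose an elliptic curve $E$ which is not isogenous to any curve in $A$, and consider the class $\beta+d[E]$ on $A\times E$. We check that none of the three cases of Theorem 2.4 applies.

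In any product decomposition of this pair, the elliptic factor has degree greater than 1 and dividing $d$, and the other factor has degree divisible by $d$. So (i) fails. A pair which satisfies (ii) but not (i) has degree divisible by $p$ exactly once: its degree divides $2pm$, and if it were prime to $p$, one $P_t$ would lie in all members. Our degree is $d^2$, so (ii) fails. Finally, (iii) fails by the choice of $E$.

Hence the class contains a curve of genus 3. Its projection to $A$ is birational onto the image, because $\beta$ is primitive. So $|L|$ contains a curve of genus 3.

It remains to show that if $C\in|L|$ has genus $h_0$, then every genus $h$ with $h_0\le h\le d+1$ occurs. This is a standard deformation argument. Put $\delta=d+1-h$. In the product of the semiuniversal deformation spaces of the singularities of $C$, the locus where the total $\delta$-invariant is at least $\delta$ has a component of codimension $\delta$ through the origin. Indeed, the singularities deform to nodes with constant total $\delta$-invariant, and nodes can be smoothed independently (see [DH]).

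Since $\dim|L|=d-1$, the curves of genus at most $h$ near $C$ therefore form a locus of dimension at least $d-1-\delta=h-2$. On an abelian surface, a family of curves of genus $h'$ has dimension at most $h'$ (see [DS]). Inside $|L|$ it thus has dimension at most $h'-2$, because only finitely many translations preserve $L$. So our locus contains a curve of genus exactly $h$. \eop

\begin{center}
{\bf References:}
\end{center}
\begin{itemize}
\item[{[A]}] G. E. Andrews: A lower bound for the volume of strictly convex bodies with many boundary lattice points, Trans. Amer. Math. Soc. 106 (1963), 270--279.
\item[{[BOPY]}] J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin: Curve counting on abelian surfaces and threefolds, Algebr. Geom. 5 (2018), 398--463.
\item[{[BrL]}] J. Bryan, N. C. Leung: Generating functions for the number of curves on abelian surfaces, Duke Math. J. 99 (1999), 311--328.
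\item[{[CAV]}] H. Lange, Ch. Birkenhake: Complex Abelian Varieties, Grundlehren 302, Springer, 1992.
\item[{[D]}] O. Debarre: On the Euler characteristic of generalized Kummer varieties, Amer. J. Math. 121 (1999), 577--586.
\item[{[DH]}] S. Diaz, J. Harris: Ideals associated to deformations of singular plane curves, Trans. Amer. Math. Soc. 309 (1988), 433--468.
\item[{[DS]}] T. Dedieu, E. Sernesi: Equigeneric and equisingular families of curves on surfaces, Publ. Mat. 61 (2017), 175--212.
\item[{[G]}] L. G\"ottsche: A conjectural generating function for numbers of curves on surfaces, Comm. Math. Phys. 196 (1998), 523--533.
\item[{[Hi]}] F. Hirzebruch: Chern numbers of algebraic surfaces: an example, Math. Ann. 266 (1984), 351--356.
\item[{[HN]}] T. Hayashida, M. Nishi: Existence of curves of genus two on a product of two elliptic curves, J. Math. Soc. Japan 17 (1965), 1--16.
\item[{[Ka1]}] E. Kani: Elliptic curves on abelian surfaces, Manuscripta Math. 84 (1994), 199--223.
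\item[{[Ka2]}] E. Kani: Jacobians isomorphic to a product of two elliptic curves and ternary quadratic forms, J. Number Theory 139 (2014), 138--174.
\item[{[KL]}] A. L. Knutsen, M. Lelli-Chiesa: Genus two curves on abelian surfaces, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\item[{[KLM]}] A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi: Severi varieties and Brill--Noether theory of curves on abelian surfaces, J. reine angew. Math. 749 (2019), 161--200.
\item[{[Kn]}] M. Kneser: Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957), 241--250.
\item[{[LS]}] H. Lange, E. Sernesi: Curves of genus $g$ on an abelian variety of dimension $g$, Indag. Math. 13 (2002), 523--535; arXiv:math/0206247.
\item[{[Sh]}] T. Shioda: The period map of abelian surfaces, J. Fac. Sci. Univ. Tokyo Sect. IA 25 (1978), 47--59.
\item[{[SM]}] T. Shioda, N. Mitani: Singular abelian surfaces and binary quadratic forms, Lecture Notes in Math. 412, Springer, 1974, 259--287.
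\end{itemize}
\end{document}
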